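\documentclass[11pt,a4paper,reqno]{amsproc}
\usepackage{amssymb,geometry}
\usepackage[pdfborder={0 0 0}]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remarks}[theorem]{Remarks}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Oh}{\mathrm{O}}
\newcommand{\oh}{\mathrm{o}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\dett}{\det\nolimits_2}

\begin{document}

\title[The prefactor in Anderson's orthogonality catastrophe]
{The prefactor in Anderson's orthogonality catastrophe for Dirac-$\delta$ perturbations and radial potentials}
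\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the ground-state overlap $\cS_L$ of two non-interacting Fermi gases in a $3$-dimensional ball of radius $L$ up to a factor $1+\oh(1)$. When the two gases have the same particle number in each angular momentum channel, we prove
\[
|\cS_L|^2=\big(C(E)+\oh(1)\big)L^{-\zeta(E_L)},\qquad
\zeta(E)=\frac1{\pi^2}\sum_{\ell\ge0}(2\ell+1)\delta_\ell^2(\sqrt E),
\]
with $0<C(E)<\infty$, along every thermodynamic limit with Fermi energies $E_L\to E>0$. For a Dirac-$\delta$ perturbation, where the overlap was known up to a factor $L^{\oh(1)}$, we find $C(E)$ in closed form. The asymptotics also holds for all radial potentials that are $\Oh(|x|^{-1})$ at the origin and $\Oh(|x|^{-2-\sigma})$ at infinity for some $\sigma>0$, whatever their sign and strength. The condition $\sigma>0$ is optimal.
\end{abstract}

\maketitle

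\section{Introduction}

We study how the ground state of a free Fermi gas in a ball $B_L\subset\mathbb R^3$ responds to an impurity at the centre. Anderson \cite{A1,A2} predicted that, at Fermi energy $E>0$, the overlap $\cS_L$ of the free and the perturbed ground state obeys
\begin{equation}\label{anderson}
|\cS_L|^2\sim L^{-\zeta(E)},\qquad
\zeta(E):=\frac1{\pi^2}\sum_{\ell=0}^\infty(2\ell+1)\,\delta_\ell^2(\sqrt E),
\end{equation}
where the $\delta_\ell$ are the scattering phase shifts.

Upper and lower bounds with different exponents were obtained in one dimension in \cite{KOS}. Upper bounds in every dimension are due to \cite{GKM,GKMO}; see \cite{FP} for the related infinite-volume problem and \cite{KnOS} for magnetic perturbations. For a Dirac-$\delta$ perturbation, Gebert \cite{G} proved
\begin{equation}\label{gebert}
|\cS_L|^2=L^{-\zeta(E)+\oh(1)} .
\end{equation}
He also observed that the exponent of \cite{GKMO} is too small once the phase shift exceeds $\pi/2$. This regime was recently analysed in a Hilbert matrix model in \cite{GK}, with an error $\Oh(1)$ in the logarithm. For the integrable one-dimensional Fermi polaron, \cite{O} derives the exponent and evaluates the prefactor numerically.

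In this paper we prove \eqref{anderson} as an asymptotic equality with a positive constant. Theorem \ref{thm:delta} replaces the factor $L^{\oh(1)}$ in \eqref{gebert} by an explicit expression. Theorem \ref{thm:V} gives a result of the same precision for radial potentials, down to the decay rate $|x|^{-2}$ at which $\zeta(E)$ becomes infinite. No energy is excluded, the phase shifts may be arbitrarily large, and bound states and threshold resonances are allowed.

The proof of \eqref{gebert} rests on a product formula \cite{TO} which is special to perturbations of rank one. For potentials we instead write the overlap in one channel as a Cauchy determinant times a Fredholm determinant. Splittings of this kind are familiar from form factors of integrable models \cite{Sl,KKMST}, where the Barnes function also appears. Here the Fredholm determinant is built from a transformation operator, and it converges in a weighted space adapted to the phase shift. That its limit does not vanish is deduced from the sign of one-dimensional Slater determinants. For large angular momenta we compare with powers of the Hilbert matrix, as in \cite{GKMO,FP}, and use virial identities to make the errors summable in $\ell$.

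\section{Model and results}

The Dirichlet Laplacian on $B_L$ is the direct sum, over the channels $(\ell,m)$ with $\ell\in\mathbb N_0$ and $|m|\le\ell$, of the operators
\[
h_L^\ell=-\frac{\dd^2}{\dd x^2}+\frac{\ell(\ell+1)}{x^2}\quad\text{on }L^2((0,L)),
\]
with the Friedrichs condition at $0$ and the Dirichlet condition at $L$. We consider two perturbations. The first adds a measurable radial potential $V:(0,\infty)\to\mathbb R$ with
\begin{equation}\label{V}
|V(x)|\le C\,x^{-1}\jb x^{-1-\sigma},\qquad \jb x:=1+x .
\end{equation}
We may and do assume $\sigma\le1$. The second is the Dirac-$\delta$ perturbation with parameter $\alpha\in\mathbb R$. It imposes $f'(0)=4\pi\alpha f(0)$ in the channel $\ell=0$ and leaves the other channels unchanged.

Let $\lambda_1^\ell<\lambda_2^\ell<\cdots$ be the eigenvalues of $h_L^\ell$, and put $\lambda^\ell_0:=0$. Let $\varphi_j^\ell$ and $\psi_k^\ell$ be real normalized eigenfunctions of $h^\ell_L$ and of the perturbed operator, ordered by energy. We set
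\[
S_L^\ell(n):=\det\big(\langle\varphi_j^\ell,\psi_k^\ell\rangle\big)_{1\le j,k\le n},\qquad S^\ell_L(0):=1 .
\]

Fix $E>0$ and any particle numbers $N_L$ with $N_L/|B_L|\to\rho(E):=E^{3/2}/(6\pi^2)$. Let $E_L$ be the $N_L$th Dirichlet eigenvalue of $B_L$. Weyl's law gives $E_L\to E$. Filling the lowest $N_L$ free levels puts $n_{\ell m}$ particles into the channel $(\ell,m)$, where $n=n_{\ell m}$ satisfies
\begin{equation}\label{fill}
\lambda_n^\ell\le E_L\le\lambda_{n+1}^\ell .
\end{equation}
The top shell may be filled in any order. As in \cite[Section 4]{G}, the ground-state overlap is
\begin{equation}\label{overlap}
\cS_L:=\prod_{\ell,m}S_L^\ell(n_{\ell m}).
\end{equation}

\begin{theorem}\label{thm:V}
Let $V$ satisfy \eqref{V} with $\sigma>0$, and let $E>0$. Then $\zeta(E)<\infty$, and there is a constant $C_V(E)\in(0,\infty)$, independent of the choice of $N_L$, such that
\[
\lim_{L\to\infty}L^{\zeta(E_L)}\,|\cS_L|^2=C_V(E).
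\]
Here $C_V(E)=\prod_\ell C_\ell(E)^{2\ell+1}$, with $C_\ell(E)$ given by \eqref{Cl} below.
\end{theorem}

\begin{theorem}\label{thm:delta}
Let $\alpha\in\mathbb R$ and $E>0$. For the Dirac-$\delta$ perturbation,
\[
\lim_{L\to\infty}\Big(\frac{2\sqrt E\,L}{\pi}\Big)^{\delta_\alpha^2(\sqrt{E_L})/\pi^2}|\cS_L|^2=\mathcal A\big(\delta_\alpha(\sqrt E)\big),
\]
where, with $G$ the Barnes function,
\[
\mathcal A(\delta):=G\Big(1+\frac\delta\pi\Big)G\Big(1-\frac\delta\pi\Big)
\exp\Big(\frac1{\pi^2}\int_0^\delta\big(2t^2\cot t+t(\pi-2t)\tan t\big)\dd t\Big).
\]
\end{theorem}

\begin{definition}[Scattering phase shifts]
Let $q>0$. For the Dirac-$\delta$ perturbation, $\delta_\alpha(q)\in(0,\pi)$ is determined by $q\cot\delta_\alpha(q)=4\pi\alpha$. For a potential, write the regular solution at energy $q^2$ as $u=a\sin\theta$, $u'=qa\cos\theta$, with $\theta(0+)=0$. Then $\theta'=q-q^{-1}(\ell(\ell+1)x^{-2}+V)\sin^2\theta$, and $\delta_\ell(q)$ is defined by
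\begin{equation}\label{prufer}
\theta(x,q)=qx-\frac{\ell\pi}2+\delta_\ell(q)+\Oh\Big(\frac{(\ell+1)^2}{qx}\Big).
\end{equation}
This is the usual continuous phase shift with $\delta_\ell(\infty)=0$. The error in \eqref{prufer} is uniform in $\ell,q,x$. The $j$th eigenvalue on $(0,L)$ equals $q^2$ exactly when $\theta(L,q)=j\pi$.
\end{definition}

\begin{remarks}
(i) The product \eqref{overlap} is the overlap of the free ground state with the lowest perturbed state having the same conserved numbers $n_{\ell m}$. A state with different occupation numbers has overlap zero. This applies also to the absolute perturbed ground state if it lies in another sector.

(ii) The choice of the thermodynamic limit enters only through the factor $L^{\zeta(E)-\zeta(E_L)}$. If $N_L/|B_L|=\rho(E)+\Oh(L^{-c})$ for some $c>0$, then
\[
|\cS_L|^2=\big(C_V(E)+\oh(1)\big)L^{-\zeta(E)},
\]
and likewise for the Dirac-$\delta$ perturbation. Indeed, $E_L-E$ is then bounded by a negative power of $L$, and $\zeta$ is locally H\"older continuous by Lemma \ref{lem:ode} and \eqref{holder}.

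(iii) Condition \eqref{V} admits screened Coulomb potentials and oscillating tails of order $x^{-3}$. Theorem \ref{thm:V} fails for $\sigma=0$. In that case Lemma \ref{lem:large} still applies. Since $|S_L^\ell|\le1$, it gives $\ln|\cS_L|/\ln L\to-\infty$ whenever $\zeta(E)=\infty$. An example is $V(x)=\min\{1,x^{-2}\}$, for which matching Bessel functions at $x=1$ shows $\delta_\ell\sim-\pi/(4\ell)$.

(iv) We do not treat non-radial potentials, and we give no rate of convergence.
\end{remarks}

\section{Representation of the overlap in one channel}\label{sec:rep}

We fix $\ell$ and two potentials $V_0,V_1$ satisfying \eqref{V} with $\sigma>0$. Constants may depend on these data and on $E$. From now on $(\lambda_j,\varphi_j)$ and $(\mu_k,\psi_k)$ denote the eigenpairs of $h_0:=h_L^\ell+V_0$ and $h_1:=h_L^\ell+V_1$, and $q_j:=\sqrt{\lambda_j}$. Let $\delta^{(0)},\delta^{(1)}$ be the phase shifts. We assume that $L$ is large and that
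\begin{equation}\label{n}
n=L\sqrt{E_L}/\pi+\Oh(1).
\end{equation}
Let $P$ and $Q$ project onto the first $n$ eigenfunctions of $h_0$ and $h_1$. The determinant $S:=\det(\langle\varphi_j,\psi_k\rangle)_{j,k\le n}$ is symmetric in the two operators. We may therefore label them so that
\begin{equation}\label{nu}
\nu:=\xi(E)\ge0,\qquad\text{where}\quad \xi(q^2):=\big(\delta^{(0)}(q)-\delta^{(1)}(q)\big)/\pi .
\end{equation}

Let $u_i(x,z)$ and $v_i(x,z)$ solve the differential equation of $h_i$ at energy $z$, with $u_i\sim x^{\ell+1}$ at $0$ and $v_i(L)=0$, $v_i'(L)=-1$. Their Wronskian $u_i'v_i-u_iv_i'$ is $D_i(z):=u_i(L,z)$. This is an entire function of order $1/2$ whose zeros are the eigenvalues. Green's formula gives
\begin{equation}\label{green}
\int_0^Lu_i(x,z)v_i(x,z')\,\dd x=\frac{D_i(z')-D_i(z)}{z-z'} .
\end{equation}
We choose $\varphi_j=v_0(\cdot,\lambda_j)/\|v_0(\cdot,\lambda_j)\|$. Let $\cC$ be the circle with diameter $[-\Lambda_0,\frac12(\lambda_n+\lambda_{n+1})]$. Here $\Lambda_0$ is fixed, and so large that all operators occurring below are bounded from below by $1-\Lambda_0$.

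We first collect standard facts about the radial equation.

\begin{lemma}\label{lem:ode}
Let $z=q^2$ with $|q|\ge c>0$ and $\kappa:=\Im q\ge0$. Put $b:=\min\{1,|q|x\}$. Let $f_i(x,q)\sim e^{i(qx-\ell\pi/2)}$ be the Jost solution, and $F_i:=u_i'f_i-u_if_i'$.
\begin{enumerate}
\item[(i)] For $0<x\le L$,
\begin{gather*}
|u_i|\le C|q|^{-\ell-1}b^{\ell+1}e^{\kappa x},\qquad |v_i|\le C|q|^{-1}b^{-\ell}e^{\kappa(L-x)},\\
|v_1-v_0|\le C|q|^{-7/4}\jb x^{-1-\sigma}b^{-\ell}e^{\kappa(L-x)} .
\end{gather*}
\item[(ii)] As $L\to\infty$, $v_i/D_j\to f_i/F_j$ locally uniformly in $z\notin\mathbb R$. On $\cC$ we have $|D_0|\ge ce^{\kappa L}$.
\item[(iii)] The phase shifts are $C^1$ on $(0,\infty)$ and $\Oh(q^{-3/4})$ at infinity. Put $\chi:=\Im(e^{i\delta^{(0)}}f_0)$. The derivative of $\delta^{(0)}$ in the direction of a potential $W$ satisfying \eqref{V} is $-q^{-1}\int W\chi^2$, and it is locally Lipschitz in $q$.
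\item[(iv)] Uniformly for $\lambda_j\ge c$,
\[
\varphi_j=(-1)^{j+1}\sqrt{2/L}\,\big(1+\Oh(L^{-1/2})\big)\chi(\cdot,q_j),\qquad
\|v_0(\cdot,\lambda_j)\|^2=\frac{L}{2\lambda_j}(1+\oh(1)).
\]
Moreover $|\chi|\le Cb^{\ell+1}$. For fixed $x$ and bounded $q_j$,
\[
q_jv_i(x,\lambda_j)=(-1)^{j+1}\Im\big(e^{i\delta^{(0)}(q_j)}f_i(x,q_j)\big)+\oh(1).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
These statements come from the Volterra equations for $u_i$, $v_i$ and $f_i$; see \cite[Chapter 12]{N}. For $x\le y$ the free kernel is bounded by $C|q|^{-1}e^{\kappa(y-x)}b(x)^{-\ell}b(y)^{\ell+1}$, and
\[
|q|^{-1}\int_x^\infty|V_i|\,b\le C|q|^{-3/4}\jb x^{-1-\sigma}.
\]
Iteration gives the bounds. Since $xV_i\in L^1$, the equations may be differentiated once in $q$. The norms in (iv) follow from $\chi=\sin(qx-\ell\pi/2+\delta^{(0)})+\Oh(1/x)$.

For compactly supported potentials, the limits as $L\to\infty$ are Bessel asymptotics. They extend to \eqref{V} because the iteration is continuous in the norm $\int\min\{1,x\}|V_i|$, uniformly in $L$. In particular,
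\[
2iq\,e^{i(qL-\ell\pi/2)}D_0(q^2)=-F_0(q)\big(1-e^{2i(qL-\ell\pi/2+\delta^{(0)}(\Re q))}\big)+\oh(1)
\]
locally uniformly up to the positive axis. Away from the real axis the bracket is replaced by $1$. On the upper half of $\cC$, the function $F_0$ is bounded away from zero. There the bracket has modulus at least $1-e^{-2}$ if $\kappa\ge1/L$. Otherwise it equals $1+e^{-2\kappa L}+\oh(1)$, by \eqref{prufer}. Conjugation covers the lower half.
\end{proof}

From \eqref{prufer} and part (iii) we obtain, for $\lambda_j$ in compact subsets of $(0,\infty)$,
\begin{equation}\label{spacing}
\lambda_{j+1}-\lambda_j=\frac{2\pi q_j}L\big(1+\Oh(1/L)\big),\qquad
\mu_j-\lambda_j=\frac{2\pi q_j}L\big(\xi(\lambda_j)+\Oh(1/L)\big).
\end{equation}
For all $k\ge n$ we obtain
\begin{equation}\label{uv}
q_{k+1}-q_k\ge1/L,\qquad|\mu_k-\lambda_k|\le Cq_k^{1/4}/L .
\end{equation}
By \eqref{nu}, $\mu_{n+1}\ge\lambda_{n+1}-\oh(1/L)$. Thus $\mu_{n+1}$ lies outside $\cC$.

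We now define the objects in the representation. Let
\begin{equation}\label{p}
p(z):=\prod_{k>n}\frac{\mu_k-z}{\lambda_k-z}=1+\sum_{k>n}\frac{c_k}{\lambda_k-z},\qquad \cN:=pD_0 .
\end{equation}
The expansion holds because, for fixed $L$, \eqref{uv} gives $c_k=\Oh(k^{1/4})$ and $p\to1$ on the circles $|z|=\frac12(\lambda_k+\lambda_{k+1})$. Hadamard's factorization shows
\begin{equation}\label{had}
\cN(z)=\mathrm{const}\cdot D_1^+(z)\prod_{j\le n}(z-\lambda_j),\qquad D_1^+(z):=\frac{D_1(z)}{\prod_{k\le n}(z-\mu_k)} .
\end{equation}
Set
\[
g^\circ(y,z):=-\sum_{k>n}\frac{c_k\,u_0(y,\lambda_k)}{\lambda_k-z},\qquad g:=pu_0+g^\circ,\qquad g_j:=-\frac{g(\cdot,\lambda_j)}{\cN'(\lambda_j)}\quad(j\le n).
\]
By \eqref{green} and \eqref{p}, $\int g(\cdot,z)v_0(\cdot,z')=(\cN(z')-\cN(z))/(z-z')$. Hence
\begin{equation}\label{dual}
\int_0^Lg_j\,v_0(\cdot,z)=\frac{\cN(z)}{\cN'(\lambda_j)(z-\lambda_j)} .
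\end{equation}
Consequently, the kernel
\begin{equation}\label{Pi}
\Pi(x,y):=\sum_{j\le n}v_0(x,\lambda_j)g_j(y)=-\frac1{2\pi i}\oint_\cC\frac{v_0(x,z)g(y,z)}{\cN(z)}\,\dd z
\end{equation}
defines a projection. In this integral the term $pu_0$ of $g$ yields $P$, and the term $g^\circ$ yields $\Pi^\circ:=\Pi-P$.

Let $1+\cT$ be the transformation operator based at $L$, see \cite[Chapter 1]{M}. Its kernel is independent of $z$, is bounded for $x$ away from $0$, and satisfies
\[
v_1(x,z)=v_0(x,z)+\int_x^L\cT(x,y)v_0(y,z)\,\dd y .
\]
Its inverse $1+\cT'$ is the transformation operator with $h_0$ and $h_1$ exchanged. We put
\[
K:=\cT(1-\Pi).
\]
All these operators act in the weighted space
\[
X:=L^2(\omega^2\dd x),\qquad \omega(x):=\omega_0(x)\jb x^{\nu+3/4},\qquad\omega_0(x):=\min\{1,x\}^\ell .
\]
We also use $X_0:=L^2(\omega_0^2\,\dd x)$. Lemma \ref{lem:kernel} below, whose proof uses only the definitions above, shows that $K$ is Hilbert--Schmidt on $X$. Since $\cT\Pi$ has finite rank, $\cT$ is Hilbert--Schmidt for each fixed $L$. We write $\dett$ for the regularized determinant, which is continuous in the Hilbert--Schmidt norm \cite[Chapter 9]{Si}.

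\begin{theorem}\label{thm:rep}
Let $\phi$ be real and bounded with compact support in $(0,L)$. Define
\[
S[\phi]:=\det\big(\langle\varphi_j,(1-\phi)\psi_k\rangle\big)_{j,k\le n},\qquad
S^\circ:=\det\Big(\int_0^L\frac{v_1(\cdot,\lambda_j)\,\psi_k}{\|v_0(\cdot,\lambda_j)\|}\Big)_{j,k\le n}.
\]
Then $S^\circ\ne0$ and
\begin{equation}\label{rep}
S[\phi]=S^\circ\,e^{-\tr((\cT+\phi)\Pi)}\,\dett(1+K-\phi\Pi).
\end{equation}
Moreover,
\begin{equation}\label{left}
1-\Pi=(1+\cT')(1-Q)(1+K-\Pi).
\end{equation}
\end{theorem}

\begin{proof}
By \eqref{green}, the functions $z\mapsto\int\psi_kv_1(\cdot,z)$, $k\le n$, span the products of $D_1^+$ with polynomials of degree less than $n$. In view of \eqref{had} and \eqref{dual}, there are $\tilde g_j\in\operatorname{ran}Q$ with
\[
\int\tilde g_j\,v_1(\cdot,z)=\int g_j\,v_0(\cdot,z)\quad\text{for all }z.
\]
In particular, $\int\tilde g_jv_1(\cdot,\lambda_i)=\delta_{ij}$. So the $\tilde g_j$ form a basis of $\operatorname{ran}Q$, $S^\circ\neq0$, and
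\[
\frac{S[\phi]}{S^\circ}=\det\Big(\int(1-\phi)v_0(\cdot,\lambda_i)\,\tilde g_j\Big)_{i,j\le n}=\det(1+R),
\]
where $R(x,y):=\sum_{j\le n}\big((1-\phi)v_0-v_1\big)(x,\lambda_j)\,\tilde g_j(y)$.

The functions $v_0(\cdot,z)$ span a dense subspace, so $\int\tilde g_j\,(1+\cT)f=\int g_jf$ for all $f\in X$. Therefore
\[
R(1+\cT)=-(\cT+\phi)\Pi,\qquad(1+R)(1+\cT)=1+K-\phi\Pi .
\]
A Hilbert--Schmidt Volterra operator has no non-zero eigenvalue, so $\dett(1+\cT)=1$. The product rule for $\dett$ now gives
\[
\dett\big((1+R)(1+\cT)\big)=\det(1+R)\,e^{-\tr R(1+\cT)},
\]
which is \eqref{rep}.

Finally, $1+K-\Pi=(1+\cT)(1-\Pi)$. The range of this operator is annihilated by every $\tilde g_j$, and hence by $Q$. This proves \eqref{left}.
\end{proof}

The factor $S^\circ$ is a Cauchy determinant. We shall compute it from its variation.

\begin{lemma}\label{lem:var}
Let $V_0$ vary in a direction $W$ satisfying \eqref{V}, with $V_1$ fixed, and let a dot denote the derivative. Then
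\begin{equation}\label{var}
\frac{\dot S^\circ}{S^\circ}=\sum_{j\le n<k}\dot\lambda_j\int_{\lambda_k}^{\mu_k}\frac{\dd y}{(y-\lambda_j)^2}
-\frac1{2\pi i}\oint_\cC\int_0^L\frac{W\,v_0\,\partial_zu_0}{D_0}\,\dd x\,\dd z .
\end{equation}
\end{lemma}

\begin{proof}
By the first sentence of the preceding proof, $S^\circ$ equals
\[
\prod_{i<j\le n}(\lambda_j-\lambda_i)\prod_{j\le n}\frac{D_1^+(\lambda_j)}{\|v_0(\cdot,\lambda_j)\|}
\]
times a factor independent of $V_0$. By \eqref{had}, the logarithmic derivative of this expression without the norms is
\[
\sum_{j\le n}\dot\lambda_j\,\frac{\cN''}{2\cN'}(\lambda_j)=\sum_{j\le n}\dot\lambda_j\Big(\frac{D_0''}{2D_0'}+\frac{p'}p\Big)(\lambda_j).
\]
The terms with $p'/p$ form the double sum in \eqref{var}.

Write $u,v$ for $u_0,v_0$ at $z=\lambda_j$. They are proportional, and \eqref{green} gives $\int uv=-D_0'$ and $\int v\,\partial_zu=-D_0''/2$. The total derivative $\dot v$ has zero Cauchy data at $L$ and solves $(h_0-\lambda_j)\dot v=(\dot\lambda_j-W)v$. Also $(h_0-\lambda_j)\partial_zu=u$ as a differential equation. Green's formula yields
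\[
\frac{\int v\dot v}{\|v\|^2}=-\frac1{D_0'}\int u\dot v=\dot\lambda_j\frac{D_0''}{2D_0'}+\frac1{D_0'}\int Wv\,\partial_zu .
\]
We subtract these terms and apply the residue theorem.
\end{proof}

\section{Proof of Theorem \ref{thm:V}}

The theorem follows from a limit in each channel and a bound that is summable over the channels.

\begin{theorem}\label{thm:one}
In the setting of Section \ref{sec:rep}, $L^{\xi(E_L)^2}S^2$ converges to a number $C_\ell(E)\in(0,\infty)$ which depends only on $\ell$, $V_0$, $V_1$ and $E$.
\end{theorem}

\begin{lemma}\label{lem:large}
Assume \eqref{V} with $0\le\sigma\le1$. There are $\ell_0$, $L_0$ and $C$ such that, for all $\ell\ge\ell_0$, $L\ge L_0$ and $n$ satisfying \eqref{fill}, we have $|\delta_\ell(\sqrt{E_L})|\le C\ell^{-1-\sigma}$ and
\[
\big|\ln S_L^\ell(n)^2+\pi^{-2}\delta_\ell^2(\sqrt{E_L})\ln L\big|\le C\ell^{-2-2\sigma}\ln\ell .
\]
\end{lemma}

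\begin{proof}[Proof of Theorem \ref{thm:V}]
We have
\[
\ln|\cS_L|^2+\zeta(E_L)\ln L=\sum_{\ell,m}\Big(\ln S^\ell_L(n_{\ell m})^2+\pi^{-2}\delta^2_\ell(\sqrt{E_L})\ln L\Big).
\]
For fixed $\ell$, \eqref{fill} implies \eqref{n}. By Theorem \ref{thm:one} with $\{V_0,V_1\}=\{0,V\}$, each summand tends to $\ln C_\ell(E)$. Since $\sum_{\ell\ge1}(2\ell+1)\ell^{-2-2\sigma}\ln\ell<\infty$, Lemma \ref{lem:large} gives dominated convergence and $\zeta(E)<\infty$.
\end{proof}

Lemma \ref{lem:large} and the next two lemmata are proved in the appendix. We extend all kernels by zero outside $(0,L)^2$ and regard $X$ and $X_0$ as spaces over $(0,\infty)$.

\begin{lemma}\label{lem:kernel}
Let $\phi$ be bounded with compact support in $(0,\infty)$. The following holds as $L\to\infty$, with limits independent of the choice of $E_L$ and $n$.
\begin{enumerate}
\item[(i)] $K\to K_\infty$ in the Hilbert--Schmidt norm of $X$, and $\tr(\cT\Pi)\to\tau\in\mathbb R$.
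\item[(ii)] $\Pi\to\Pi_\infty$ strongly as operators from $X$ to $X_0$. Moreover $\phi\Pi\to\phi\Pi_\infty$ in the Hilbert--Schmidt norm of $X$, and $\tr(\phi\Pi)$ is bounded.
\item[(iii)] On $X_0$, uniformly in $L$, we have $\|\phi(1+\cT')(1-Q)\|\le C$ and $\|h_0^rP\|\le C^{r+1}$ for all $r\in\mathbb N_0$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:sum}
Put $\Delta:=2\pi\sqrt{E_L}/L$. Let $t_{jk}$ $(j\le n<k)$, $t_r$ $(r\ge1)$ and $\beta$ be real numbers depending on $L$, with $\beta\to\beta_\infty$. Assume that, uniformly in $L$,
\[
r^2t_r=\beta+\Oh(1/r),\qquad t_{jk}=t_r+\Oh(L^{-1/2}r^{-3/2})\quad\text{for }r=k-j\le cL .
\]
Assume also that $J(\epsilon):=\lim_{L\to\infty}\sum_{\lambda_k-\lambda_j>\epsilon}t_{jk}$ exists for every $\epsilon>0$. Then the limit $J^*:=\lim_{\epsilon\to0}(J(\epsilon)+\beta_\infty\ln\epsilon)$ exists, and
\[
\sum_{j\le n<k}t_{jk}=-\beta\ln\Delta+\lim_{M\to\infty}\Big(\sum_{r\le M}rt_r-\beta\ln M\Big)+J^*+\oh(1).
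\]
\end{lemma}

We next show that the limiting determinant is not zero.

\begin{lemma}\label{lem:pos}
$\dett(1+K_\infty)\ne0$.
\end{lemma}

\begin{proof}
Suppose that $m:=\dim\ker(1+K_\infty)\ge1$. Let $a_1,\dots,a_m\in X$ be a basis of this kernel. Let $b_1,\dots,b_m\in L^2(\omega^{-2}\dd x)$ be a basis of the kernel of the transpose.

\emph{Step 1.} On the simplex $0<x_1<\dots<x_n<L$, the Slater determinants $\det(\varphi_j(x_l))$ and $\det(\psi_k(x_l))$ are Dirichlet ground states, so neither changes sign. By Andr\'eief's identity, $S[\phi]$ is the integral over the simplex of their product times $\prod_l(1-\phi(x_l))$. Hence
\[
|S[t\phi]|\le|S[0]|\qquad\text{for }0\le\phi\le1,\ 0\le t\le1 .
\]
We insert \eqref{rep} and let $L\to\infty$. Lemma \ref{lem:kernel} gives $\dett(1+K_\infty-t\phi\Pi_\infty)=0$ for all $t\in[0,1]$.

If the matrix $(\int\phi\,b_i\,\Pi_\infty a_j)_{i,j\le m}$ were invertible, taking the Schur complement would show that $1+K_\infty-t\phi\Pi_\infty$ is invertible for small $t>0$. So this matrix is singular for every such $\phi$. Andr\'eief's identity and polarization in $\phi$ now imply
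\begin{equation}\label{vanish}
\det\big(b_i(x_l)\big)_{i,l\le m}\,\det\big((\Pi_\infty a_j)(x_l)\big)_{j,l\le m}=0\quad\text{for a.e. }(x_1,\dots,x_m).
\end{equation}

\emph{Step 2.} Let $0\ne a\in\ker(1+K_\infty)$. We claim that $\Pi_\infty a\ne0$. Otherwise both $\Pi a$ and $(1+K)a$ tend to $0$ in $X_0$. Then \eqref{left} and Lemma \ref{lem:kernel}(iii) give $\phi a=0$ for all $\phi$, a contradiction.

\emph{Step 3.} We claim that $y_0:=\Pi_\infty a$ is non-zero almost everywhere. Since $\Pi a\in\operatorname{ran}P$, we have $\|h_0^r\Pi a\|_{X_0}\le C^{r+1}$. Weak limits give functions $y_r\in H^2_{\rm loc}((0,\infty))$ with
\[
\|y_r\|_{X_0}\le C^{r+1},\qquad -y_r''+\big(\ell(\ell+1)x^{-2}+V_0\big)y_r=y_{r+1}.
\]
Suppose that $y_0$ vanishes on a set of positive measure. Almost everywhere on this set, $y_0'$ and $y_0''$ vanish, and hence so does $y_1$. By induction there is a point $x_0$ with $y_r(x_0)=y_r'(x_0)=0$ for all $r$. On any compact interval containing $x_0$ we then have $y_0=\mathcal V^ry_r$, where $\mathcal V$ is the Volterra operator solving the initial value problem at $x_0$. As $\|\mathcal V^r\|^{1/r}\to0$, we get $y_0=0$. This contradicts Step 2.

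Thus every non-trivial linear combination of the $\Pi_\infty a_j$ is non-zero almost everywhere. Expansion in the last variable and induction on $m$ show that the second determinant in \eqref{vanish} is non-zero almost everywhere. The first then vanishes almost everywhere, which contradicts the linear independence of the $b_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:one}]
By \eqref{rep} with $\phi=0$ and Lemmata \ref{lem:kernel} and \ref{lem:pos}, the ratio $S/S^\circ$ has a finite non-zero limit. It remains to find the asymptotics of $S^\circ$.

Join $V_0$ to $V_1$ by a path $V_s$, $0\le s\le1$, made of two segments which meet at $\min\{V_0,V_1\}$. We apply Section \ref{sec:rep} to the pair $(V_s,V_1)$ and mark the resulting objects by $s$. On each segment $W:=\partial_sV_s$ has one sign. By Lemma \ref{lem:ode}(iii), $\xi_s(E)$ first increases from $\nu$ and then decreases to $0$. Hence \eqref{nu} holds along the whole path, and our estimates are uniform in $s$. We have $|S_1^\circ|=1$, and we integrate \eqref{var} over $s$.

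By Lemma \ref{lem:ode} and Cauchy's estimate for $\partial_zu_s$, the integrand in the last term of \eqref{var} is bounded by $Cx|W(x)|$. Therefore this term converges, boundedly in $s$, to $-I_s$, where
\[
I_s:=\frac1{2\pi i}\oint\int_0^\infty\frac{W\,f_s\,\partial_zu_s}{F_s}\,\dd x\,\dd z
\]
and the circle of integration has diameter $[-\Lambda_0,E]$.

Let $t_{jk}$ be the terms of the double sum in \eqref{var}, and put $\nu_s:=\xi_s(E_L)$. For $r=k-j\le cL$, Lemma \ref{lem:ode}(iii) and (iv) give
\[
\dot\lambda_j=\int W\varphi_j^2=\Delta\big(-\dot\nu_s+\Oh(\sqrt{r/L})\big).
\]
Together with \eqref{spacing}, this verifies the first assumption of Lemma \ref{lem:sum} for small $c$, with
\[
t_r=-\frac{\nu_s\dot\nu_s}{r(r+\nu_s)},\qquad\beta=-\nu_s\dot\nu_s .
\]

For the second assumption, consider the measure with mass $\dot\lambda_j$ at $\lambda_j$ for all $j\ge1$. It has one sign, and its Stieltjes transform $\int Wu_sv_s/D_s$ converges off the real axis. So it converges vaguely to a measure $\varsigma_s$, which has no atom at $E$ by the formula for $\dot\lambda_j$. By \eqref{spacing}, the sum over $k>n$ of the signed indicator functions of the intervals from $\lambda_k$ to $\mu_k$ converges weakly to $\xi_s1_{(E,\infty)}$. Large $k$ are controlled by \eqref{uv}. Hence the required limit exists and equals
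\[
J_s(\epsilon)=\iint_{x<E<y,\ y-x>\epsilon}\frac{\xi_s(y)}{(y-x)^2}\,\dd\varsigma_s(x)\,\dd y .
\]

Lemma \ref{lem:sum} now yields
\[
\partial_s\ln|S^\circ_s|=\nu_s\dot\nu_s\Big(\ln\Delta+\frac{\Gamma'}{\Gamma}(1+\nu_s)\Big)+J_s^*-I_s+\oh(1).
\]
The proof of that lemma, with $\epsilon$ fixed, shows that the last three terms are bounded uniformly in $s$. We integrate and use
\[
2\int_0^\nu t\,\frac{\Gamma'}\Gamma(1+t)\,\dd t=2\ln G(1+\nu)+\nu^2+\nu-\nu\ln2\pi .
\]
This proves the theorem, with
\begin{equation}\label{Cl}
C_\ell(E)=\frac{(2\pi\sqrt E)^{\nu^2}e^{\nu^2+\nu}G(1+\nu)^2}{(2\pi)^{\nu}}
\exp\Big(2\int_0^1(I_s-J_s^*)\,\dd s-2\tau\Big)\dett(1+K_\infty)^2 .
\end{equation}
\end{proof}

\section{Proof of Theorem \ref{thm:delta}}

Only the channel $\ell=0$ contributes. Here $\lambda_j=(j\pi/L)^2$, and $\mu_j$ denotes the perturbed eigenvalues. Put $a:=4\pi\alpha$. By \cite[Section 4]{G}, the eigenvalues satisfy $\mu_1<\lambda_1<\mu_2<\cdots$, the positive $\mu_j$ solve $\sqrt{\mu_j}L+\delta_\alpha(\sqrt{\mu_j})=j\pi$, and
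\[
|\cS_L|^2=\prod_{j\le n<k}\frac{(\mu_k-\lambda_j)(\lambda_k-\mu_j)}{(\lambda_k-\lambda_j)(\mu_k-\mu_j)},\qquad n=n_{00} .
\]
Equivalently,
\[
\ln|\cS_L|^2=\sum_{j\le n<k}t_{jk},\qquad t_{jk}=-\int_{\mu_j}^{\lambda_j}\int_{\mu_k}^{\lambda_k}\frac{\dd y\,\dd x}{(y-x)^2}.
\]

If $a<0$, then $\mu_1\to-a^2$. Hence $\sum_j1_{[\mu_j,\lambda_j]}$ converges weakly to the function $\xi$ which equals $\delta_\alpha(\sqrt x)/\pi$ for $x>0$, equals $1$ on $(-a^2,0)$ if $a<0$, and vanishes elsewhere. Write $\nu:=\xi(E)$ and $\nu_L:=\xi(E_L)$. Lemma \ref{lem:sum} applies with
\[
t_r=\ln\Big(1-\frac{\nu_L^2}{r^2}\Big),\qquad\beta=-\nu_L^2,\qquad
J(\epsilon)=-\iint_{x<E<y,\ y-x>\epsilon}\frac{\xi(x)\xi(y)}{(y-x)^2}\,\dd x\,\dd y .
\]
The Weierstrass product of $G$ gives
\[
\lim_{M\to\infty}\Big(\sum_{r\le M}rt_r+\nu_L^2\ln M\Big)=\nu_L^2+\ln\big(G(1+\nu_L)G(1-\nu_L)\big).
\]

To find $J^*$, put $\xi_+:=\xi1_{(E,\infty)}$ and $\xi_-:=\xi-\xi_+$. Let $\Phi(t):=-\ln t$ for $t\ge\epsilon$ and $\Phi(t):=1-\ln\epsilon-t/\epsilon$ for $t<\epsilon$. Two integrations by parts give $J(\epsilon)=\iint\Phi(y-x)\,\dd\xi_-(x)\,\dd\xi_+(y)$. There is no term from infinity, because $\dd\xi_-$ has total mass zero. The product measure has mass $-\nu^2$ at $(E,E)$. Thus
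\[
J^*=-\nu^2-\cJ,\qquad\cJ:=\iint_{x\ne y}\ln|y-x|\,\dd\xi_-(x)\,\dd\xi_+(y),
\]
and
\begin{equation}\label{dirac}
\ln|\cS_L|^2=\nu_L^2\ln\Delta+\ln\big(G(1+\nu)G(1-\nu)\big)-\cJ+\oh(1).
\end{equation}
Put $\delta:=\pi\nu$. Since $\Delta/(4E)=(1+\oh(1))\pi/(2\sqrt EL)$, the theorem follows from \eqref{dirac} and the identity
\begin{equation}\label{cJ}
\pi^2\cJ-\delta^2\ln(4E)=-\int_0^\delta\big(2t^2\cot t+t(\pi-2t)\tan t\big)\dd t ,
\end{equation}
which we now prove.

At $\delta=\pi/2$, the right-hand side equals $-\pi\int_0^{\pi/2}t\cot t\,\dd t=-\frac{\pi^2}2\ln2$. For $a=0$ we have $\cJ=\frac14\ln E$, so \eqref{cJ} holds.

Let $a\ne0$, and substitute $y=a^2\tan^2t$ with $t=\delta_\alpha(\sqrt y)$. Then $\pi\,\dd\xi_+$ consists of the mass $\delta$ at $t=\delta$ and of $\dd t$ on the oriented interval from $\delta$ to $\pi/2$. For either sign of $a$, Poisson's formula gives
\[
\int\ln|y-x|\,\dd\xi(x)=\tfrac12\ln(y+a^2)=\ln|a/\cos t| .
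\]
We set
\[
\Lambda(t,t'):=\ln\Big|\frac{a^2\sin(t-t')\sin(t+t')}{\cos^2t\,\cos^2t'}\Big|,\qquad U(\delta):=\int_\delta^{\pi/2}\Lambda(t,\delta)\,\dd t .
\]
Using $\dd\xi_-=\dd\xi-\dd\xi_+$, we obtain
\[
\pi^2\cJ=\pi\delta\ln\Big|\frac a{\cos\delta}\Big|+\pi\int_\delta^{\pi/2}\ln\Big|\frac a{\cos t}\Big|\dd t-2\delta U(\delta)-\int_\delta^{\pi/2}\!\!\int_\delta^{\pi/2}\Lambda\,\dd t\,\dd t' .
\]
We vary $\delta$ at fixed $a$, so that $E=a^2\tan^2\delta$. The derivative of the last expression is $\pi\delta\tan\delta-2\delta U'(\delta)$, and
\[
U'(\delta)=(\pi-2\delta)\tan\delta-\ln(4E),\qquad\partial_\delta\ln E=2\tan\delta+2\cot\delta .
\]
So the two sides of \eqref{cJ} have the same derivative. As $\delta\to\pi/2$, the left-hand side tends to $-\frac{\pi^2}{2}\ln2$. This proves \eqref{cJ}. \qed

\appendix

\section{Proof of the auxiliary lemmata}

\begin{proof}[Proof of Lemma \ref{lem:sum}]
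By \eqref{spacing}, $\lambda_k-\lambda_j=r\Delta(1+\Oh(r/L))$ for $r=k-j\le cL$. Exactly $r$ pairs have $k-j=r$. For small $\epsilon$ it follows that
\[
\sum_{\lambda_k-\lambda_j\le\epsilon}t_{jk}=\sum_{r\le\epsilon/\Delta}rt_r+\Oh(\sqrt\epsilon)+\oh(1).
\]
Therefore
\[
\sum_{j\le n<k}t_{jk}+\beta\ln\Delta-\lim_{M\to\infty}\Big(\sum_{r\le M}rt_r-\beta\ln M\Big)=J(\epsilon)+\beta_\infty\ln\epsilon+\Oh(\sqrt\epsilon)+\oh(1).
\]
The left-hand side does not depend on $\epsilon$. Letting first $L\to\infty$ and then $\epsilon\to0$, we see that both limits exist and agree.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:kernel}]
Put $\eta:=1/10$ and $d(w):=\dist(\sqrt w,[q_{n+1},\infty))$, where $\Re\sqrt w\ge0$. On $\cC$, the quantity $d$ is comparable to $\kappa+1/L$ near the right end, and to $1/L$ plus the arc length from that end throughout.

\emph{Step 1: the product $p$.} We claim that
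\begin{equation}\label{pb}
|p(w)|\le C\min\{1,d(w)\}^{-\nu-\eta}\ \text{ if }d(w)\ge c/L,\qquad |p(z)|\ge c\,d(z)^{-\nu+\eta}\ \text{ on }\cC .
\end{equation}
Write $p=\prod_{k>n}(1+s_k)$ with $s_k:=(\mu_k-\lambda_k)/(\lambda_k-w)$. By \eqref{uv},
\[
|s_k|\le\frac{Cq_k^{-3/4}}{L|q_k-\sqrt w|},\qquad\text{and so}\qquad\sum_k|s_k|^2\le C .
\]
Thus $\ln|p|\le\Re\sum_ks_k+C$. On $\cC$ we have $|1+s_k|\ge c$, because $\mu_{n+1}\ge\lambda_{n+1}-\oh(1/L)$. There we also get $\ln|p|\ge\Re\sum_ks_k-C$.

For large $\Lambda$, the terms with $\lambda_k>\Lambda$ contribute at most $C\Lambda^{-1/8}(1+\ln^+(1/d))$. By \eqref{spacing}, the other terms sum to $\int_{\lambda_{n+1}}^\Lambda\xi(\lambda)(\lambda-w)^{-1}\dd\lambda+\Oh(1)$. This integral is bounded for $|w|\ge2\Lambda$. For $|w|\le2\Lambda$, since $\xi$ is locally Lipschitz, its real part is
\[
-\xi(\lambda_{n+1})\ln|w-\lambda_{n+1}|+\xi(\Lambda)\ln|w-\Lambda|+\Oh(1).
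\]
We have $\xi(\lambda_{n+1})\to\nu\ge0$, and $\xi(\Lambda)\to0$ as $\Lambda\to\infty$. Fixing $\Lambda$ large gives \eqref{pb}. The same Riemann sums show that $p(w)\to\exp\int_E^\infty\xi(\lambda)(\lambda-w)^{-1}\dd\lambda$, locally uniformly off $[E,\infty)$.

\emph{Step 2: the functions $g$ and $g^\circ$.} For $z\in\cC$, $d=d(z)$ and $y\le L$, we claim that
\begin{equation}\label{gb}
|g^\circ(y,z)|\le C\omega_0(y)\big(\jb y+1/d\big)^{\nu+2\eta},\qquad
|g(y,z)|\le C\omega_0(y)\jb y^{\nu+2\eta}e^{\kappa y}.
\end{equation}
Let $\varrho\le c_0:=\min\{1,\sqrt E\}/2$. By the residue theorem,
\begin{equation}\label{gint}
\frac1{2\pi i}\int_{d(w)=\varrho}\frac{p(w)u_0(y,w)}{w-z}\,\dd w
\end{equation}
equals $g^\circ(y,z)$ if $d>\varrho$, and $g(y,z)$ if $d<\varrho$.

Suppose that $c/L\le\varrho\le c_0/\jb y$ and $|d-\varrho|\ge\varrho/2$. On the contour, $|u_0(y,w)|\le C\omega_0(y)|w|^{-1/2}$. By \eqref{pb}, the integral is then bounded by $C\omega_0(y)\varrho^{-\nu-\eta}\ln(1/\varrho)$. The choice $\varrho=\min\{d/2,c_0/\jb y\}$ gives the first estimate in \eqref{gb}. If $d\ge c_0/(2\jb y)$, the second follows from $g=pu_0+g^\circ$. Otherwise it follows from the choice $\varrho=c_0/\jb y$.

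Keeping $\varrho$ fixed in \eqref{gint}, we also see that $g$ and $g^\circ$ converge as $L\to\infty$, locally uniformly in $z\notin\mathbb R$.

\emph{Step 3: the contour integrals.} On $\cC$, Lemma \ref{lem:ode} and \eqref{pb} give
\[
|v_0(x,z)/\cN(z)|\le C\omega_0(x)^{-1}e^{-\kappa x}d^{\,\nu-\eta},\qquad \kappa\ge cd-C/L .
\]
We insert this and \eqref{gb} into \eqref{Pi} and integrate over $d$. The result is
\begin{align}
|\Pi^\circ(x,y)|&\le C\frac{\omega_0(y)}{\omega_0(x)}\,\frac{(\jb x+\jb y)^{\nu+2\eta}}{\jb x^{\nu+1-\eta}}&&\text{for all }x,y,\label{b1}\\
|\Pi(x,y)|&\le C\frac{\omega_0(y)}{\omega_0(x)}\,\frac{\jb y^{\nu+2\eta}}{\jb x^{\nu+1-\eta}}&&\text{for }y\le x/2 .\label{b2}
\end{align}
The integral for $P$, with an additional factor $z^r$ in the second case, gives
\begin{equation}\label{b3}
P(x,x)\le C,\qquad|(h_0^rP)(x,y)|\le C^{r+1}\frac{\omega_0(y)}{\omega_0(x)\jb x}\quad\text{for }y\le1 .
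\end{equation}
Applying $\cT$ replaces $v_0$ by $v_1-v_0$. Hence $\cT\Pi^\circ$, $\cT\Pi$ and the diagonal of $\cT P$ obey the corresponding bounds with an extra factor $\jb x^{-1-\sigma}$. All these kernels converge pointwise. This follows from Lemma \ref{lem:ode}(ii) and dominated convergence, because for fixed $x,y$ the integrands are $\Oh(d^{-3\eta})$.

\emph{Step 4: the kernel $T:=\cT(1-P)$.} Expanding $\cT(x,\cdot)$ in eigenfunctions, we find $T(x,y)=\sum_{k>n}a_k(x)\varphi_k(y)$, where
\[
a_k(x)=\frac{(v_1-v_0)(x,\lambda_k)}{\|v_0(\cdot,\lambda_k)\|},\qquad
|a_k(x)|\le\frac{C\jb x^{-1-\sigma}}{\sqrt L\,q_k^{3/4}\min\{1,q_kx\}^{\ell}} .
\]
We claim that
\begin{equation}\label{b4}
\int_{x/2}^\infty\Big|\frac{\omega_0(x)}{\omega_0(y)}T(x,y)\Big|^2\dd y\le C\jb x^{-2-2\sigma}.
\end{equation}
For the terms with $q_kx\ge1$, this follows from Parseval's identity. The remaining terms occur only for bounded $x$, and they satisfy $\omega_0(x)|a_k(x)|\le CL^{-1/2}q_k^{-3/4-\ell}$. Parseval's identity handles them if $\ell=0$, and on $y\ge1$ for every $\ell$. For $\ell\ge1$ and $y<1$, their weighted sum is at most
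\[
\frac CL\sum_{k>n}q_k^{-3/4-\ell}\,y^{-\ell}\min\{1,q_ky\}^{\ell+1}\le Cy^{-1/4}.
\]
This is square integrable on $(0,1)$, which proves \eqref{b4}.

Fix $x$. The terms with $q_k>\Lambda$ have $L^2$ norm $\Oh(\Lambda^{-1/4})$, uniformly in $L$. By Lemma \ref{lem:ode}(iv), the other terms form a bounded, pointwise convergent Riemann sum. Hence $T(x,\cdot)$ converges in $L^2((x/2,\infty),\omega^{-2}\dd y)$.

\emph{Step 5: proof of (i).} We have $K=-\cT\Pi$ for $y\le x/2$, and $K=T-\cT\Pi^\circ$ for $y>x/2$. After multiplication by $\omega(x)/\omega(y)$, the kernels $\cT\Pi$ and $\cT\Pi^\circ$ are bounded in these regions by
\[
C\jb x^{-5/4-\sigma+\eta}\jb y^{-3/4+2\eta},
\]
which is square integrable. For $y>x/2$ we have $\omega(x)/\omega(y)\le C\omega_0(x)/\omega_0(y)$, so Step 4 applies to $T$. Dominated convergence shows that $K$ converges in Hilbert--Schmidt norm. Also $|(\cT\Pi)(x,x)|\le C\jb x^{-1-\sigma}$, so the trace converges.

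\emph{Step 6: proof of (ii) and (iii).} By \eqref{b1}, $\Pi^\circ$ converges in Hilbert--Schmidt norm from $X$ to $X_0$. On functions supported in $(0,1)$, \eqref{b3} gives the convergence of $P$ and the bound on $h_0^rP$ in $X_0$. On $L^2((1,\infty))$, the bound follows from the spectral theorem. There the strong convergence of $P$ follows from strong resolvent convergence, since $E$ is not an eigenvalue of the half-line operator. The assertions about $\phi\Pi$ follow from \eqref{b1}, \eqref{b3} and $P(x,y)^2\le P(x,x)P(y,y)$.

The bounds \eqref{b3} and \eqref{b4} did not use \eqref{nu}. So they also hold for $Q$ and $\cT'(1-Q)$, with the circle passing between $\mu_n$ and $\mu_{n+1}$. For $y\le x/2$ and $x\in\operatorname{supp}\phi$, the kernel of $\cT'(1-Q)$ equals that of $-\cT'Q$. Its contour integral is $\Oh(\omega_0(y))$. Thus $\phi(1+\cT')(1-Q)$ is bounded on $X_0$, uniformly in $L$.
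\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:large}]
Here $(\lambda_j,\varphi_j)$ are the free and $(\mu_k,\psi_k)$ the perturbed eigenpairs, with eigenfunctions positive near $0$, and $q_j:=\sqrt{\lambda_j}$. Constants are now independent of $\ell$. We take $L$ so large that $E/2\le E_L\le2E$, and put
\[
\Lambda:=\ell(\ell+1),\qquad\varepsilon:=\ell^{-1-\sigma},\qquad\delta:=\delta_\ell(\sqrt{E_L}),\qquad M:=L\ell^{-8}.
\]
Note that $|V|\le Cx^{-2-\gamma}$ for $\gamma\in\{0,\sigma\}$. For large $\ell$ we have $|V|\le\Lambda/(2x^2)$.

\emph{Step 1: virial bounds.} Let $u$ be a real normalized eigenfunction of $h_R^\ell+sV$ with eigenvalue $q^2$, where $0\le s\le1$. Assume that $s=0$ or $q\ge\sqrt E/2$. We claim that, for $\ell\geq\ell_0$ and $0\le\gamma\le1$,
\begin{equation}\label{virial}
\int_0^R\frac{u^2}{x^{2+\gamma}}\le\frac CR\Big(\frac q\ell\Big)^{1+\gamma},\qquad
Ru'(R)^2=2q^2\big(1+\Oh((qR)^{-1/2})\big).
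\end{equation}
The function $\cE:=u'^2+(q^2-\Lambda x^{-2})u^2$ vanishes at $0$ and satisfies $\cE'=2\Lambda x^{-3}u^2+2sVuu'$. With $Z:=u'(R)^2+2s\int|Vuu'|$, it follows that
\[
\cE\le Z,\qquad 2\Lambda\int x^{-3}u^2\le Z .
\]
In particular $u^2\le2Z/q^2$ for $x\ge2\ell/q$. Splitting the integral at this point gives
\begin{equation}\label{Z}
\int x^{-2-\gamma}u^2\le CZq^{-2}(q/\ell)^{1+\gamma}.
\end{equation}

If $s>0$, use $2|uu'|\le wu'^2+u^2/w$ with $w:=\min\{x/\ell,1\}$, together with $u'^2\le Z+\Lambda x^{-2}u^2$. This yields
\[
2\int|Vuu'|\le Z\int|V|w+C\ell\int x^{-3}u^2+C\int x^{-2}u^2\le CZ\,\frac{\ln\ell}\ell .
\]
Hence $Z\le2u'(R)^2$ for large $\ell$. Next, integrating $(x\cE)'$ gives
\[
Ru'(R)^2=2q^2-s\int Vu^2+2s\int xVuu'=2q^2+\Oh\big(q\|u/x\|\big),
\]
where we used $\|u'\|\le q$ and $\|u/x\|\le Cq/\ell$. So $Z\le Cq^2/R$, and \eqref{Z} gives both parts of \eqref{virial}.

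\emph{Step 2: eigenvalues and phase shifts.} For $k>n$, the $k$th eigenvalue of $h_L^\ell+sV$ is at least $\lambda_k/2\ge E/4$. By the Feynman--Hellmann formula and \eqref{virial}, its square root $q(s)$ satisfies
\[
|q'(s)|\le Cq(s)^\gamma\,\ell^{-1-\gamma}L^{-1},\qquad\gamma\in\{0,\sigma\}.
\]
Sturm's comparison theorem gives $q_{j+1}-q_j\ge\pi/L$. Taking $\gamma=0$, we obtain
\begin{equation}\label{gap}
\sqrt{\mu_k}-q_j\ge(k-j)/L\qquad\text{for }j\le n<k .
\end{equation}
We also claim that, for $q,q'\in[\frac23\sqrt E,2\sqrt E]$,
\begin{equation}\label{holder}
|\delta_\ell(q)|\le C\varepsilon,\qquad|\delta_\ell(q)-\delta_\ell(q')|\le C\ell^2|q-q'|^{1/2}.
\end{equation}
The first bound follows from the same Feynman--Hellmann estimate with $\gamma=\sigma$ and from \eqref{prufer}, on letting $L\to\infty$.

For the second, let $u=a\sin\theta$ be the regular solution and $R\ge\ell^2$. The Wronskian of $u$ and $\partial_qu$ gives
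\[
\partial_q\theta(R,q)=\frac2{a(R)^2}\int_0^Ru^2+\frac{\sin2\theta(R,q)}{2q}.
\]
On $[R,\infty)$ we have $\theta'\ge q/2$ and $|a'/a|\le C\ell^2x^{-2}$. So $u$ has a zero $R'\in[R,R+C]$, and $a(R')$ is comparable to $a(R)$. The second part of \eqref{virial} on $(0,R')$ now gives $|\partial_q\theta|\le CR$. By \eqref{prufer},
\[
|\delta_\ell(q)-\delta_\ell(q')|\le CR|q-q'|+C\ell^2/R .
\]
For $|q-q'|\le1$ we choose $R=\ell^2|q-q'|^{-1/2}$, and \eqref{holder} follows.

\emph{Step 3: matrix elements.} Let $A_{jk}:=\langle\varphi_j,\psi_k\rangle=\langle\varphi_j,V\psi_k\rangle/(\mu_k-\lambda_j)$ for $j\le n<k$. With $r:=k-j$, we claim that
\begin{equation}\label{Ajk}
\Big|A_{jk}+\frac{\sin\delta}{\pi r}\Big|\le\frac{C\varepsilon}r\min\Big\{1,\frac1r+\Big(\frac rM\Big)^{1/2}\Big\}.
\end{equation}
By \eqref{virial} and the Cauchy--Schwarz inequality,
\[
|\langle\varphi_j,V\psi_k\rangle|\le C\varepsilon L^{-1}(q_j\sqrt{\mu_k})^{(1+\sigma)/2}\le C\varepsilon\sqrt{\mu_k}/L .
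\]
With \eqref{gap} this gives $|A_{jk}|\le C\varepsilon/r$.

It remains to treat $r\le M$. Then $L\ge\ell^8$. By \eqref{prufer}, $n\pi=\sqrt{E_L}L+\Oh(\ell)$, so that $n\ge M$. Moreover $q_j$ and $q:=\sqrt{\mu_k}$ lie within $Cr/L$ of $\sqrt{E_L}$.

Let $\hat\jmath(x):=xj_\ell(x)$ be the Riccati--Bessel function. For $x\ge\ell^2$ it agrees with $\sin(x-\ell\pi/2)$ up to $\Oh(\ell^2/x)$, and so do the derivatives. Together with $|j_\ell|\le1$ and $\hat\jmath'=xj_{\ell-1}-\ell j_\ell$, this gives $|\hat\jmath|+|\hat\jmath'|\le C\ell^2$ everywhere. By \eqref{virial},
\[
\varphi_j(x)=\sqrt{2/L}\,\big(1+\Oh(L^{-1/2})\big)\hat\jmath(q_jx),\qquad
\psi_k'(L)=(-1)^kq\sqrt{2/L}\,\big(1+\Oh(L^{-1/2})\big),
\]
and
\[
\int|V\psi_k|\,|\hat\jmath(q_jx)-\hat\jmath(qx)|\,\dd x\le C\ell^2\Big\|\frac{\psi_k}x\Big\|\,\Big\|\frac{\min\{1,xr/L\}}x\Big\|\le\frac{C\ell^2\sqrt r}{L}.
\]
Green's formula gives $\int\hat\jmath(qx)V\psi_k\,\dd x=\hat\jmath(qL)\psi_k'(L)$. By \eqref{prufer},
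\[
\hat\jmath(qL)=-(-1)^k\sin\delta_\ell(q)+\Oh(\ell^2/L).
\]
Combining these formulas with \eqref{holder}, we obtain
\[
\langle\varphi_j,V\psi_k\rangle=-\frac{2q}L\Big(\sin\delta+\Oh\big(\ell^2\sqrt{r/L}\big)\Big),\qquad
\frac1{\mu_k-\lambda_j}=\frac L{2\pi qr}\Big(1+\Oh\Big(\frac1r+\frac rL\Big)\Big).
\]
Since $\ell^2\sqrt{r/L}\le\varepsilon\sqrt{r/M}$, this proves \eqref{Ajk}.

\emph{Step 4: the determinant.} If $n=0$, then $L\le\ell^8$ and the lemma follows from \eqref{holder}. Let $n\ge1$. We always have $n\le CL$, and $n\ge cL$ if $L\ge\ell^8$. Hence
\begin{equation}\label{logs}
|\ln n-\ln L|+\ln^+(n/M)\le C\ln\ell .
\end{equation}
By Parseval's identity, $S_L^\ell(n)^2=\det(1-AA^*)$. Hilbert's inequality gives $\|A\|\le C\varepsilon$, so
\[
\ln S^\ell_L(n)^2=-\sum_{m\ge1}\frac1m\tr(AA^*)^m .
\]

We realize $-A$ as an integral operator on $L^2(\mathbb R)$, with kernel
\[
\tilde A(s,t):=-e^{(s+t)/2}A_{n-\lfloor e^s\rfloor,\;n+1+\lfloor e^t\rfloor}\quad\text{for }s<\ln n
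\]
and $\tilde A(s,t):=0$ otherwise. Put
\[
B(s):=\frac{\sin\delta}{2\pi\cosh(s/2)},\qquad\vartheta(s):=\min\big\{1,e^{-s/4}+(e^s/M)^{1/4}\big\}.
\]
By \eqref{Ajk},
\[
|\tilde A(s,t)-B(s-t)|\le C\varepsilon\,e^{-|s-t|/2}\,\vartheta(\max\{s,t\}).
\]
This also holds for $s\ge\ln n$, since $n\ge M$. In the integral defining $(\tilde A\tilde A^*)^m(s,s)$ we replace the $2m$ factors by $B$, one at a time. As $\vartheta(t)\le\vartheta(s)e^{|s-t|/4}$, we get
\[
\big|(\tilde A\tilde A^*)^m(s,s)-B^{*2m}(0)\big|\le(C\varepsilon)^{2m}\vartheta(s),
\]
where $B^{*2m}$ is the convolution power.

We integrate over $0<s<\ln n$. The range $s<0$ contributes to the trace a single diagonal entry of $(AA^*)^m$, which is at most $(C\varepsilon)^{2m}$. With \eqref{logs}, we find
\[
\big|\tr(AA^*)^m-B^{*2m}(0)\ln L\big|\le(C\varepsilon)^{2m}\ln\ell .
\]
The Fourier transform of $B$ is $\sin\delta/\cosh(\pi t)$. Therefore
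\[
\sum_{m\ge1}\frac{B^{*2m}(0)}m=-\frac1{2\pi}\int_{\mathbb R}\ln\Big(1-\frac{\sin^2\delta}{\cosh^2\pi t}\Big)\dd t=\frac{\delta^2}{\pi^2},
\]
where the last equality holds for $|\delta|<\pi/2$ and is checked by differentiation in $\delta$. Summing over $m$ proves the lemma.
\end{proof}

\end{document}
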